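\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{decorations.pathmorphing}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\sM}{\mathsf M}
\newcommand{\sk}{\mathsf k}
\newcommand{\im}{\operatorname{Im}}

\title{An exact criterion for the Unruh effect of inertial observers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An inertial observer whose life is cut short by gravitational collapse can spend all of it in flat spacetime, with no source in her past. For a free massless field in a two-dimensional dilaton model, such an observer is known to find the vacuum thermal at high frequencies. We determine when the effect occurs in an arbitrary local quantum field theory, interacting or not, in any dimension. Let her detector couple weakly to a local observable. Then either its response is exactly Planckian at all frequencies, or it can be made free of vacuum noise. \emph{The first case occurs if and only if the effective mass of the Euclidean two-point function is square integrable at large times.} Any power-law tail suffices, so neither conformal symmetry nor a massless particle is needed. The borderline decay is $e^{-\sqrt\tau}$. We also give conditions under which the state of her entire causal past is pure or thermal, and compute this state for every scalar generalized free field in three or more dimensions. The effect is realized in Einstein gravity inside a collapsing null shell. In four dimensions the observer's temperature equals the Hawking temperature as she crosses the horizon.
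\end{abstract}

\section{Introduction}

The Hawking effect \cite{Hawking} and the Unruh effect \cite{Unruh} both arise because an observer has access to only a part of a correlated vacuum. For a uniformly accelerated observer the result is universal: the vacuum is thermal whatever the masses and interactions of the fields \cite{BW}.

Lochan, Chakraborty and Padmanabhan \cite{LCP} pointed out that collapse can restrict the access of an \emph{inertial} observer as well. In the CGHS model \cite{CGHS}, the region to the past of the infalling matter is flat. They computed the Bogoliubov coefficients of a free massless field there and found, at high frequencies, a thermal spectrum with no flux. They asked whether the effect exists in other dimensions, and they described the reduced state only qualitatively.

The past of an inertial worldline that ends is a light cone, and a good deal is known about light cones. For free massless fields the vacuum in a cone is thermal with respect to dilations \cite{Buchholz78,HL}. Martinetti and Rovelli \cite{MR} read off a time-dependent temperature from this, and Olson and Ralph \cite{OR} showed that a detector with a suitably varying gap measures it. These results rest on scale invariance. For a general four-dimensional theory, Buchholz and Roberts \cite{BR} summarize the position as follows. The algebra of a cone is either irreducible or a factor of type III$_1$ \cite{Longo79}. It is irreducible if there is a mass gap \cite{SW}, and it is of type III$_1$ if there are massless particles \cite{Buchholz77}. A similar division appears for fields at null infinity \cite{CPST}. These statements do not decide the case of a gapless theory without massless particles. Nor do they say what a detector coupled to a given observable will record.

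In this paper we obtain the following results.
\begin{enumerate}
\item For every local observable, in every local theory in $d\ge2$ spacetime dimensions, we give a necessary and sufficient condition for an exactly thermal detector response (Theorem~\ref{t1}). This is our main result.
\item For the entire past, we extend the mass gap theorem of \cite{SW} to a class of gapless theories, and the result on massless particles to all dimensions. We also show that the chiral mechanism of \cite{LCP} works only for $d=2$ (Theorem~\ref{t2}).
\item For generalized free fields we give a necessary and sufficient condition for the entire past to be mixed, together with its thermal flow (Theorem~\ref{t3}).
\end{enumerate}

We use two classical tools, Borchers' theorem \cite{Borchers} and the prediction theory of Szeg\H{o} and Krein \cite{DM}. Yngvason \cite{Yngvason} obtained modular groups of certain generalized free fields by factorizing a polynomial weight. Gesteau and Liu \cite{GL} used harmonic analysis of spectral functions to decide whether time-band algebras of such fields are proper. Our use of spectral factorization follows these ideas. The main new step is to show that \emph{locality} reduces the Szeg\H{o}--Krein condition, which involves all frequencies, to a purely infrared condition on a Euclidean correlator.

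\section{The effect in a picture}

We begin with an informal account. In Fig.~\ref{fig} an observer sits at rest at $r=0$ until a null shell reaches her at $t=0$. Her past is the shaded cone.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[blue!10] (0,-3.4)--(2.5,-0.9)--(0,1.6)--cycle;
\draw (0,-3.4)--(3.3,-0.1)--(1.6,1.6);
\draw[very thick] (0,-3.4)--(0,1.6);
\draw[thick,decorate,decoration=zigzag] (0,1.6)--(1.6,1.6);
\draw[very thick,blue] (2.5,-0.9)--(0,1.6);
\draw[dashed] (0,0)--(1.6,1.6);
\node[left] at (0,1.6) {$t=0$};
\node[left] at (0,0) {$t=t_H$};
\node[left] at (0,-1.7) {observer};
\node[below] at (0,-3.4) {$i^-$};
\node at (0.9,-1) {$V_-$};
\node at (2.8,1) {$\mathcal J^+$};
\node at (2.1,-2) {$\mathcal J^-$};
\end{tikzpicture}
\caption{Collapse of a null shell (blue). The shaded region is flat, and the dashed line is the event horizon.}
\label{fig}
\end{figure}

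Massive quanta come from $i^-$, which lies in her past. By waiting long enough she can learn everything about them, and nothing has to be traced out. Massless quanta come from $\mathcal J^-$. Fresh vacuum fluctuations reach her at every instant, and those due after $t=0$ never do. Their correlations with the ones she has received make her state mixed.

The question is therefore one of prediction: does her past record of the vacuum noise determine its future? In an interacting theory with a continuous mass spectrum, a local observable is neither massive nor massless. Its effective mass depends on the time scale $\tau$ and may tend to zero slowly. We will find that the rate of this decrease decides the matter.

\section{A collapsing null shell in four and more dimensions}\label{shell}

For $d\ge4$, Einstein's equations have the solution
\begin{equation}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega_{d-2}^2,\qquad f=1-\Theta(v)\,(r_h/r)^{d-3}.
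\end{equation}
For $v<0$, the coordinates $t=v-r$ and $r$ identify this spacetime with the Minkowski cone $V_-=\{t<-|\bx|\}$. The geodesic $r=0$ has proper time $t<0$, and its past is exactly $V_-$. We take the field to start in the Minkowski vacuum. No signal from the shell enters $V_-$, so the field stays in that state there and $\langle T_{ab}\rangle=0$. All that the observer measures can thus be computed in Minkowski space.

We will show that whenever a record ending at $t=0$ is thermal, it has temperature $1/2\pi$ with respect to $s=-\log|t|$. In proper time this is
\begin{equation}\label{T}
T(t)=\frac1{2\pi}\frac{ds}{dt}=\frac1{2\pi|t|},
\end{equation}
the value found for conformal fields in \cite{MR}.

Let us compare this with the Hawking temperature $T_H=(d-3)/4\pi r_h$. A ray leaving the centre at time $t$ meets the shell at $r=|t|/2$. It escapes if $t<t_H=-2r_h$, and its retarded time $u$ at infinity satisfies $du/dt=1/f(r)$. The part of the record that can be sent out ends at $t_H$, so its temperature is $1/2\pi(t_H-t)$. Referred to the distant clock, this becomes
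\begin{equation}
T_\infty=\frac{1}{2\pi(t_H-t)}\frac{dt}{du}=\frac{f(r)}{4\pi(r-r_h)}\ \longrightarrow\ T_H\qquad(t\to t_H).
\end{equation}
For $d=4$ we have $T_\infty=1/2\pi|t|$ identically, which is (\ref{T}). In particular $T(t_H)=1/8\pi M$, where $r_h=2M$. It remains to find out which fields are thermal in the first place.

\section{The quantum field and its correlations}

We use the usual framework of local quantum physics \cite{Haag}. Each double cone $O$ carries a von Neumann algebra $\cA(O)$ on a separable Hilbert space $\cH$. The algebras grow with the region, commute at spacelike separation and are Poincar\'e covariant. The translations $U(x)=e^{iP\cdot x}$ have spectrum in the closed forward cone. They have a unique invariant state $\Omega$, which is cyclic for the local algebras. We write $P=(H,\mathbf P)$ and $\sM=\sqrt{P^2}$.

For a region $X$, let $\cA(X)$ be generated by the double cones in $X$. Let $K(X)$ be the closure of $\{A\Omega: A=A^*\in\cA(X)\}$, which is a real subspace. For any closed real subspace $K$, put $K'=\{\eta:\im\langle\eta,K\rangle=0\}$. We call $K$ \emph{cyclic} if $K+iK$ is dense, and \emph{standard} if also $K\cap iK=0$. Fourier transforms in time are $\hat g(\omega)=\int g(t)e^{i\omega t}dt$. We need three known facts.

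\medskip\noindent\textbf{(F1) Analyticity.} Let $Q\ge0$. A closed complex subspace that is invariant under $e^{itQ}$ for a half-line of $t$ is invariant for all $t$. This holds because matrix elements of $e^{itQ}$ are boundary values of bounded analytic functions. It follows that $K(X)$ is cyclic for cones, wedges and half-spaces.

\medskip\noindent\textbf{(F2) Modular theory} \cite{Borchers,Longo08}. A standard $K$ is the fixed set of $J\Delta^{1/2}$ for a unique modular pair $(\Delta,J)$. The group $D_s=\Delta^{-is/2\pi}$ is the unique flow on $K$ satisfying the thermal (KMS) condition at inverse temperature $2\pi$. A unitary mapping $K$ onto itself commutes with $\Delta$ and $J$. A bounded operator commuting with $\Delta$ and $J$ maps $K$ into itself. If $Q\ge0$ and $e^{itQ}K\subset K$ for $t\le0$, then
\begin{equation}
D_sQD_{-s}=e^{-s}Q,\qquad JQJ=Q .
\end{equation}
If the inclusion holds for $t\ge0$ instead, $e^{-s}$ is replaced by $e^s$.

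\medskip\noindent\textbf{(F3) The Szeg\H{o}--Krein alternative} \cite{DM}. Let $\nu=w\,d\omega+\nu_{\rm sing}$ be an even, positive, tempered measure. Let $Z_t$ be the closure in $L^2(\nu)$ of $\{\hat g:g\in C_c^\infty(-\infty,t)\}$. Suppose that
\begin{equation}\label{SK}
\int_0^\infty\frac{\log w(\omega)}{1+\omega^2}\,d\omega>-\infty .
\end{equation}
Then $w=|h|^2$, where $h$ is outer in the lower half-plane and $h(-\omega)=\overline{h(\omega)}$, and
\begin{equation}
Z_t=L^2(\nu_{\rm sing})\oplus h^{-1}\{\hat y:y\in L^2(-\infty,t)\}.
\end{equation}
If (\ref{SK}) fails, then $Z_t=L^2(\nu)$. Real $g$ give the elements with $F(-\omega)=\overline{F(\omega)}$. The theorem is usually stated for finite $\nu$. The tempered case follows on multiplying by $(1+i\omega)^N$, which acts bijectively on the transforms of Schwartz functions supported in $(-\infty,t]$.

\medskip
We also need the fact that selecting a range of masses preserves locality. It goes back to the Jost--Lehmann--Dyson representation (see \cite{AHR}), and we give a short proof. Let $O_r=\{|t|+|\bx|<r\}$.

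\begin{lemma}
If $\xi,\eta\in K(O_r)$ and $S$ is a Borel set of masses, then
$\im\langle\eta,1_S(\sM)U(x)\xi\rangle=0$ for $|\bx|\ge|t|+2r$.
\end{lemma}

\begin{proof}
Put $\mathbf n=\bx/|\bx|$ and $\cW=\{y:\mathbf n\cdot\mathbf y-r>|y^0|\}$. This wedge contains $O_r+x$ and is spacelike to $O_r$. By (F1) and locality, $K(\cW)$ is standard. By (F2), its modular group rescales $P_\pm=H\pm\mathbf n\cdot\mathbf P$ by reciprocal factors, and $J$ fixes them. The transverse translations preserve $K(\cW)$, so $\mathbf P_\perp^2$ commutes with $\Delta$ and $J$. Hence so does $\sM^2=P_+P_--\mathbf P_\perp^2$. Therefore $1_S(\sM)U(x)\xi\in K(\cW)\subset K(O_r)'$.
\end{proof}

\section{Exact Unruh effect for an inertial detector}

Let $A=A^*$ be localized in a translate of $O_r$ inside $V_-$. We normalize it so that $\langle\Omega,A\Omega\rangle=0$ and $\|A\Omega\|=1$. Only the localization of the vector $\xi=A\Omega$ will be used, so smeared fields affiliated with the local algebras are included. The observer couples a two-level system to $A(t)=e^{iHt}Ae^{-iHt}$ through
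\begin{equation}
H_I(t)=\gamma\,\big[g(t)\sigma_++\overline{g(t)}\sigma_-\big]\otimes A(t).
\end{equation}
The \emph{pulse} $g\in C_c^\infty(-\infty,0)$ is complex. Its modulus is the switching function, and the derivative of its phase is the gap. With $A(g)=\int g(t)A(t)dt$, the probabilities of excitation and de-excitation at order $\gamma^2$ are
\begin{equation}
P_\uparrow=\gamma^2\|A(g)\Omega\|^2,\qquad P_\downarrow=\gamma^2\|A(\bar g)\Omega\|^2 .
\end{equation}
We call the closed real span $K_A$ of $\{A(t)\Omega:t\le0\}$ her \emph{record}, and write $\cH_A$ for its closed complex span. Finally, we define a Euclidean correlator and its effective mass by
\begin{equation}
G(\tau)=\langle\Omega,A\,He^{-\tau H}A\,\Omega\rangle,\qquad m_A(\tau)=-\frac{d}{d\tau}\log G(\tau).
\end{equation}

\begin{theorem}\label{t1}
For every such $A$, in any dimension $d\ge2$, the following alternative holds.

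\smallskip\noindent
(i) Suppose that
\begin{equation}\label{crit}
\boxed{\ \int_1^\infty m_A(\tau)^2\,d\tau<\infty .\ }
\end{equation}
Then there is a real kernel $q\in L^2(-\infty,0)$ such that, for every pulse,
\begin{gather}
P_\uparrow=\gamma^2\int_{\R}\frac{|b(E)|^2\,dE}{|e^{2\pi E}-1|},\qquad
P_\downarrow=\gamma^2\int_{\R}\frac{|b(E)|^2\,dE}{|1-e^{-2\pi E}|},\label{planck}\\
b(E)=|\tanh\pi E|^{1/2}\int_{-\infty}^0(q*g)(t)\,|t|^{-\frac12+iE}\,dt .\label{b}
\end{gather}
The functions $q*g$ are dense in $L^2(-\infty,0)$, so the detector can be tuned to any $E$. The record is standard in $\cH_A$, and its thermal flow maps the record up to time $t$ onto the record up to time $e^{-s}t$.

\smallskip\noindent
(ii) Suppose that (\ref{crit}) fails. Then $K_A=\cH_A$, and no thermal flow exists. For every $\psi\in\cH_A$ there are pulses with $A(g_n)\Omega\to0$ and $A(\bar g_n)\Omega\to\psi$.
\end{theorem}

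In case (i), $P_\downarrow-P_\uparrow=\gamma^2\int\operatorname{sgn}(E)|b|^2dE$. So $b$ is normalized by the commutator, as the amplitude of a mode should be, and (\ref{planck}) is the Planck law for the time $s$. In case (ii), the detector absorbs the excitation $\psi$ with finite amplitude while its chance of clicking in the vacuum tends to zero.

We prove the theorem in four steps. Steps 1--3 show that (\ref{crit}) is equivalent to (\ref{SK}) for the energy distribution of $\xi$, and Step 4 computes the response. The constants $c,C>0$ depend only on $A$ and $d$.

\subsection*{Step 1: What locality says about the spectrum}

Take the joint spectral measure of $(\sM,\mathbf P)$ in $\xi$ and average it over $O(d-1)$. This does not change the energy distribution. Write the result as $\varrho(dm)\mu_m(d\bp)$, where $\varrho$ and $\mu_m$ are probability measures. There is no weight at $p=0$, because $\xi\perp\Omega$. Put $k=|\bp|$ and $\omega=\sqrt{k^2+m^2}$.

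The Lemma holds for every $S$. Applying it at a countable dense set of points and using continuity, we find for $\varrho$-almost every $m$ that
\begin{equation}\label{loc}
\int\sin(\omega t)\,e^{-i\bp\cdot\bx}\,\mu_m(d\bp)=0\qquad\text{whenever }|\bx|\ge|t|+2r .
\end{equation}
Choose an even $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$, $\hat\chi\ge0$ and $\int\chi=1$. Then $\hat\chi\le1$ everywhere, and $\hat\chi\ge\cos1>\frac12$ on $[0,1]$.

Integrate (\ref{loc}) against $-\chi'(t)$. It follows that the positive measure $\omega\hat\chi(\omega)\mu_m$ has a Fourier transform supported in $|\bx|\le R=2r+1$. This transform is bounded by $\sup\omega\hat\chi$. Hence
\begin{equation}\label{am}
\omega\hat\chi(\omega)\,\mu_m(d\bp)=a_m(k)\,d^{d-1}p,\qquad |a_m(k)|\le C_0\,e^{R|\im k|},
\end{equation}
where $a_m$ is even, entire and nonnegative on $\R$. The constant $C_0$ is \emph{independent of $m$}.

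A narrower $\chi$ makes $\hat\chi$ positive on any given bounded set, so each $\mu_m$ is absolutely continuous. The energy distribution of $\xi$ therefore has a density $w$. Since $d^{d-1}p=|S^{d-2}|\,k^{d-3}\omega\,d\omega$ for radial integrands,
\begin{equation}\label{w}
w(\omega)\ \ge\ \hat\chi(\omega)w(\omega)=|S^{d-2}|\int_{m<\omega}k^{d-3}a_m(k)\,\varrho(dm).
\end{equation}

\subsection*{Step 2: Only the infrared matters}

Define $\Lambda(\epsilon)=\int_0^\epsilon\omega w(\omega)\,d\omega$ and $L(\epsilon)=-\log\Lambda(\epsilon)$. The function $L$ is nonincreasing, and it is nonnegative for $\epsilon\le1$. We claim that (\ref{SK}) is equivalent to
\begin{equation}\label{IR}
\int_0^1L(\epsilon)\,d\epsilon<\infty .
\end{equation}
As $w$ is integrable, only $\log^-w=\max(-\log w,0)$ can make (\ref{SK}) fail.

Suppose (\ref{SK}) holds. Jensen's inequality on $[\epsilon/2,\epsilon]$ gives
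\[
L(\epsilon)\le\log\frac4{\epsilon^2}+\frac2\epsilon\int_{\epsilon/2}^\epsilon\log^-w\,d\omega .
\]
The integral of the last term over $0<\epsilon<1$ is at most $2\log2\int_0^1\log^-w\,d\omega$. This proves (\ref{IR}).

Conversely, suppose (\ref{IR}) holds. Fix $\epsilon\in(0,1]$ and write $\Lambda=\Lambda(\epsilon)>0$. The numbers $\Lambda_m=\int_{\omega\le\epsilon}\omega\,d\mu_m$ lie in $[0,1]$ and have $\varrho$-mean $\Lambda$. So the set $S=\{m:\Lambda_m\ge\Lambda/2\}\subset[0,\epsilon]$ satisfies
\begin{equation}\label{S}
\varrho(S)\ge\Lambda/2 .
\end{equation}
For $m\in S$, (\ref{am}) gives $\Lambda/2\le2\int_{\omega\le\epsilon}a_m\,d^{d-1}p$. Hence there is a real $k_0$ with $k_0^2+m^2\le\epsilon^2$ and $a_m(k_0)\ge c\Lambda$.

We now propagate this single lower bound to all higher energies. Put
\begin{equation}
\varphi(\zeta)=C_0^{-1}\,a_m\big(\sqrt{\zeta^2+4\epsilon^2-m^2}\big).
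\end{equation}
This function is entire because $a_m$ is even. It obeys $|\varphi(\zeta)|\le e^{R|\im\zeta|}$, because $|\im\sqrt{\zeta^2+a^2}|\le|\im\zeta|$ for real $a$. At $\zeta=i\theta$, where $\theta^2=4\epsilon^2-m^2-k_0^2\in[3\epsilon^2,4\epsilon^2]$, its value is $a_m(k_0)/C_0$. The function $e^{iR\zeta}\varphi(\zeta)$ is bounded in the upper half-plane, so the Poisson--Jensen inequality gives
\begin{equation}
\frac1\pi\int_\R\frac{\theta}{\zeta^2+\theta^2}\,\log\frac1{\varphi(\zeta)}\,d\zeta\ \le\ R\theta+\log\frac1{\varphi(i\theta)}\ \le\ C\,[1+L(\epsilon)].
\end{equation}
The integrand is nonnegative. We keep only $\zeta>0$ and substitute $\omega^2=\zeta^2+4\epsilon^2$. Since $d\zeta\ge d\omega$, $\zeta^2+\theta^2\le\omega^2$ and $\theta\ge\epsilon$, we get
\begin{equation}\label{prop}
\int_{2\epsilon}^\infty\frac{\epsilon}{\omega^2}\,\log\frac{C_0}{a_m(k)}\,d\omega\le C\,[1+L(\epsilon)]\qquad(m\in S).
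\end{equation}

For $\omega\ge2\epsilon$ and $m\in S$ we have $\omega/2\le k\le\omega$. Restrict the integral in (\ref{w}) to $S$, and use (\ref{S}) and Jensen's inequality:
\[
\log^-w(\omega)\le C(1+|\log\omega|)+L(\epsilon)+\frac1{\varrho(S)}\int_S\log\frac{C_0}{a_m(k)}\,\varrho(dm).
\]
Together with (\ref{prop}), this yields
\begin{equation}
\int_{2\epsilon}^\infty\frac{\epsilon}{\omega^2}\log^-w(\omega)\,d\omega\le C\,\big[1+L(\epsilon)+\log(1/\epsilon)\big].
\end{equation}
Now integrate over $0<\epsilon<1$. The right side is finite by (\ref{IR}). On the left, $\log^-w$ acquires the weight $\min(\omega/2,1)^2/2\omega^2\ge1/[8(1+\omega^2)]$. This proves (\ref{SK}).

\subsection*{Step 3: The effective mass}

Put $\Phi=-\log G$, where $G(\tau)=\int e^{-\tau\omega}d\Lambda(\omega)$. Then $m_A=\Phi'$ is the mean of the probability measure $e^{-\tau\omega}d\Lambda/G$, and $-m_A'$ is its variance. Thus $m_A$ is positive and decreasing. Also $\Phi\ge0$ for $\tau\ge1$, because $\omega e^{-\omega}\le1$.

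Suppose (\ref{IR}) holds. From $G(\tau)\ge e^{-\tau\epsilon}\Lambda(\epsilon)$ and the concavity of $\Phi$, we have for $\tau\ge2$
\begin{equation}\label{conc}
m_A(\tau)\le2\Phi(\tau)/\tau\le2\epsilon+2L(\epsilon)/\tau .
\end{equation}
So $m_A(\tau)>4\epsilon$ forces $\tau<L(\epsilon)/\epsilon$. Integrating over the level sets of $m_A$ gives
\[
\int_2^\infty m_A^2\,d\tau\le32\int_0^{m_A(2)/4}\max(L,0)\,d\epsilon<\infty .
\]

Conversely, suppose (\ref{crit}) holds, so that $m_A\to0$. At least half of the probability measure above lies below twice its mean. Hence $\Lambda(2m_A)\ge G/2$, that is, $L(2m_A(\tau))\le\Phi(\tau)+\log2$. Substitute $\epsilon=2m_A(\tau)$ and integrate by parts. The boundary term at infinity is nonpositive, so
\[
\int_0^{2m_A(1)}L\,d\epsilon\le-2\int_1^\infty(\Phi+\log2)\,m_A'\,d\tau\le2\,[\Phi(1)+\log2]\,m_A(1)+2\int_1^\infty m_A^2\,d\tau .
\]
This proves (\ref{IR}). The conditions (\ref{SK}), (\ref{IR}) and (\ref{crit}) are therefore equivalent.

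\subsection*{Step 4: The response}

By (F1) we can identify $\cH_A$ with $L^2(\R_+,w\,d\omega)$, and $A(g)\Omega$ with $\hat g$. Extend $w$ to an even function. Then
\[
P_\uparrow=\gamma^2\int_0^\infty|\hat g|^2w\,d\omega,\qquad P_\downarrow=\gamma^2\int_{-\infty}^0|\hat g|^2w\,d\omega .
\]
If (\ref{crit}) fails, (F3) says that the $\hat g$ are dense in $L^2(\R,w\,d\omega)$. Their positive and negative frequency parts can then be prescribed independently, and (ii) follows.

If (\ref{crit}) holds, then $w=|h|^2$ and $h=\hat q$ for a real $q\in L^2(-\infty,0)$. Put $y=q*g$, so that $|\hat g|^2w=|\hat y|^2$. By (F3), pulses ending before $t$ give a dense set of $y$ in $L^2(-\infty,t)$. Expand $y$ in Mellin modes:
\[
y(t)=\int\frac{dE}{\sqrt{2\pi}}\,\tilde y(E)\,|t|^{-\frac12-iE},\qquad
\int_{-\infty}^0|t|^{-\frac12-iE}e^{i\omega t}dt=\Gamma(\tfrac12-iE)\,(i\omega)^{-\frac12+iE}.
\]
Since $|\Gamma(\frac12-iE)|^2=\pi/\cosh\pi E$, Plancherel's theorem gives
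\begin{equation}\label{mellin}
\int_0^\infty|\hat y(\pm\omega)|^2d\omega=2\pi\int_\R\frac{|\tilde y(E)|^2}{e^{\pm2\pi E}+1}\,dE .
\end{equation}
With $|b|^2=2\pi|\tanh\pi E|\,|\tilde y|^2$, this is (\ref{planck}).

It remains to identify the flow. By (\ref{mellin}), the assignment $\psi(E)=\sqrt{2\pi}\,\tilde y(E)/\sqrt{e^{2\pi E}+1}$ identifies $\cH_A$ unitarily with $L^2(\R)$. The record consists of the real $y$, that is, of the $\psi$ with $\psi(-E)=e^{\pi E}\overline{\psi(E)}$. This is the fixed set of $J\Delta^{1/2}$ for $\Delta=e^{2\pi E}$ and $(J\psi)(E)=\overline{\psi(-E)}$. Hence $D_s=e^{-iEs}$, or equivalently
\begin{equation}\label{flow}
(D_sy)(t)=e^{s/2}\,y(e^st).
\end{equation}
This maps $L^2(-\infty,t)$ onto $L^2(-\infty,e^{-s}t)$. The proof of Theorem~\ref{t1} is complete. \qed

\medskip
The criterion is easy to apply. By (\ref{conc}), it holds whenever $G(\tau)\ge c\,e^{-C\tau^\alpha}$ with $\alpha<\frac12$. \emph{In particular it holds whenever the correlator has a power-law tail}, whatever the theory does at higher energies. In the other direction, (\ref{crit}) and the Cauchy--Schwarz inequality imply $\Phi=o(\sqrt\tau)$. So the criterion fails whenever $G(\tau)\le Ce^{-c\sqrt\tau}$.

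\section{The state of the entire causal past}

We now give the observer every observable in her past. Let $X$ be either the cone $V_-$ or a null half-space $\{\ell\cdot x<0\}$, with $\ell$ future directed. The latter is the geometry of \cite{LCP}. Put $\cM=\cA(X)$, and let $\Pi\in\cM$ be the projection onto $\overline{\cM'\Omega}$. Since $\Pi\Omega=\Omega$, the reduced state lives on $\cN=\Pi\cM\Pi$.

The following dichotomy is standard \cite{Longo79,Borchers,BR}. By (F1), $\Pi$ commutes with translations. If $\Pi\cH=\mathbb C\Omega$, then $\cM'$ is trivial and the state is \emph{pure}. Otherwise $\Omega$ is cyclic and separating for $\cN$ on $\Pi\cH$. The state is then \emph{exactly thermal}, in all its correlation functions, for the modular flow. By (F2), this flow maps the algebra of $X+x$ onto that of $X+e^{-s}x$, which again gives (\ref{T}).

The problem is thus to find $\Pi$. We will use
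\begin{equation}\label{Pi}
(1-\Pi)\cH=K(X)\cap iK(X),\qquad K(X)'\subset\Pi\cH .
\end{equation}
To see this, note that for $B\in\cM$ the vector $(1-\Pi)B\Omega=[(1-\Pi)B+B^*(1-\Pi)]\Omega$ lies in $K(X)$. So $K(X)$ contains the complex subspace $(1-\Pi)\cH$, and $K(X)'$ is orthogonal to it. Conversely, $K(X)\cap iK(X)$ is orthogonal to $B'\Omega\in K(X)'$ for each self-adjoint $B'\in\cM'$.

\begin{theorem}\label{t2}
(a) Let $X=V_-$. If $A$ violates (\ref{crit}), then $\Pi A\Omega=0$. In particular, the state is pure if each local observable obeys a bound $G(\tau)\le Ce^{-c\sqrt\tau}$.

\smallskip\noindent
(b) Let $X=V_-$. In every dimension $d\ge2$, all vectors of mass zero lie in $\Pi\cH$. So any theory with a massless particle is thermal on $V_-$.

\smallskip\noindent
(c) Let $X$ be a null half-space. For $d=2$, $\Pi\cH=\ker(P\cdot\ell)$. For $d\ge3$, the state is pure.
\end{theorem}

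\begin{proof}
(a) By Theorem~\ref{t1}, $K_A$ is a complex subspace of $K(V_-)$, so (\ref{Pi}) applies. The vectors $A\Omega$ and their translates span a dense subspace of $\Omega^\perp$, which gives the second statement.

(b) We adapt the Huygens argument of \cite{Buchholz77}. Let $P_0$ project onto the mass-zero vectors orthogonal to $\Omega$. For $\eta,\xi\in K(O_r)$, put $F(x)=\langle\eta,P_0U(x)\xi\rangle$. By the Lemma, $\im F$ solves the wave equation with real Cauchy data $F_0,F_1$ supported in $|\bx|\le2r$. For $d\ge3$ it follows that
\[
F=2\,(W*F_1+\partial_tW*F_0),\qquad W(x)=\int\frac{d^{d-1}p}{(2\pi)^{d-1}\,2|\bp|}\,e^{ip\cdot x},
\]
where $*$ is spatial convolution. Indeed, the two sides have the same imaginary part, and both are transforms of measures on the forward null cone with no atom at the origin.

For $t>|\bx|$, $W$ is a real multiple of $i^d(t^2-\bx^2)^{1-d/2}$. Hence $F(x)\in i^d\R$ for $t\ge|\bx|+2r$. For $d=2$, d'Alembert's formula makes $\im F$ constant in that region. The constant is zero because $F$ has zero time average, so the same conclusion holds.

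The double cones $O_r\pm(r,\mathbf 0)$ exhaust the future and past cones $V_\pm$. We conclude that $i^dP_0K(V_+)\subset K(V_-)'$. As $K(V_+)$ is cyclic, (\ref{Pi}) gives $P_0\cH\subset\Pi\cH$.

(c) Translations along $\ell$ preserve $X$. On $\Pi\cH$ their generator $P\cdot\ell$ therefore commutes with the modular group, and by (F2) it is also rescaled by it. So $\Pi\cH\subset\ker(P\cdot\ell)$. This kernel is the spectral subspace of a single null ray.

For $d\ge3$, rotations produce uncountably many such subspaces, mutually orthogonal apart from $\Omega$. Separability forces $\ker(P\cdot\ell)=\mathbb C\Omega$.

For $d=2$, let $Y=\{\ell\cdot x>0\}$. An observable in a double cone in $Y$, translated far along $-\ell$, becomes spacelike to any given double cone in $X$. By the mean ergodic theorem, the projection onto $\ker(P\cdot\ell)$ maps $K(Y)$ into $K(X)'$. Now use (\ref{Pi}) and the cyclicity of $K(Y)$.
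\end{proof}

\subsection*{The $(1+1)$-dimensional dilatonic black hole}

In the CGHS collapse the flat region is $\chi^+<\chi_i^+$, with metric $-d\chi^+d\chi^-$. Theorem~\ref{t2}(c) gives its reduced state for any matter theory coupled to this metric, interacting or not. The state is supported on the left-moving massless waves, and it is mixed precisely when such waves exist. It is thermal at all frequencies with respect to $s=-\log(\chi_i^+-\chi^+)$.

The modes of \cite{LCP} use the coordinate defined by $e^{-\lambda\tilde\chi^+}=e^{-\lambda\chi^+}-e^{-\lambda\chi_i^+}$. Near the shell, $\lambda\tilde\chi^+=s+\text{const}+O(e^{-s})$. This accounts for their temperature $\lambda/2\pi$, and for the fact that it emerges only at late times.

\subsection*{Generalized free fields}

Let $\phi$ be a scalar generalized free field in $d\ge3$ with a tempered K\"all\'en--Lehmann measure $\rho(dm)$. Write $\rho_{\rm ac}(m)$ for the density of its absolutely continuous part. The one-particle space is $L^2(\rho(dm)\,d^{d-1}p/2\omega)$.

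The algebra of $V_-$ is the second quantization of the closed real subspace $\sk$ spanned by $\hat f(p)=\int f(x)e^{ip\cdot x}d^dx$, with real $f\in C_c^\infty(V_-)$. It is irreducible exactly when $\sk$ is the whole space. Direct sums of subspaces give tensor products of algebras, and modular groups are second quantized \cite{Araki,EO}.

Write $p=\kappa n$. For $m>0$ we take $\kappa=m$ and $n^2=1$. For $m=0$ we take $\kappa=\omega$ and $n^0=1$. In each case the measure is the product of a measure in $n$ and a radial measure $\nu$. The radial measures are $m^{d-2}\rho(dm)$ and $\rho(\{0\})\,\omega^{d-3}d\omega$, respectively.

\begin{theorem}\label{t3}
The vacuum of $\phi$ is mixed on $V_-$ if and only if
\begin{equation}\label{gff}
\rho(\{0\})>0\qquad\text{or}\qquad\int_0^\infty\frac{\log\rho_{\rm ac}(m)}{1+m^2}\,dm>-\infty .
\end{equation}
The state is the product of a pure state and a thermal Bose gas. The gas consists of the massless component and, when the integral converges, the absolutely continuous component. If $h$ is the outer factor of the density of $\nu$, the thermal flow on the one-particle states of the gas is
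\begin{equation}\label{gffflow}
(D_sF)(\kappa n)=e^{-s/2}\,\frac{h(e^{-s}\kappa)}{h(\kappa)}\,F(e^{-s}\kappa n).
\end{equation}
\end{theorem}

\begin{proof}
By (F1), $\sk$ is cyclic and $\sk\cap i\sk$ is translation invariant. On the orthogonal complement of the latter, the remaining part of $\sk$ is standard. By (F2), its modular group rescales $P$ and its conjugation fixes $P$. Hence every bounded real function $a(n)$ of the direction of $P$ maps $\sk$ into itself.

Consequently, $F\in\sk'$ if and only if $\im\langle F,a\hat f\rangle=0$ for all $a$ and $f$. Using a countable dense set of $f$, this says that for almost every $n$,
\[
\im\int\overline{F(\kappa n)}\,\hat f(\kappa n)\,\nu(d\kappa)=0\qquad\text{for all }f .
\]
Now $\hat f(\kappa n)=\hat g(\kappa)$, where $g(t)=\int f(x)\,\delta(t-n\cdot x)\,d^dx$ belongs to $C_c^\infty(-\infty,0)$. Every such real $g$ occurs: take $f(x)=n^0g(n\cdot x)\chi(\bx)$, with $\chi$ a narrow bump of unit integral.

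Let $\sk_\nu$ be the closed real span of these $\hat g$ in $L^2(\nu)$. We have shown that $\sk'$ is the direct integral of $\sk_\nu'$ over $n$. So $\sk=\sk''$ is the direct integral of $\sk_\nu$.

Finally, apply (F3) to the even extension of $\nu$. The singular part always contributes a complex subspace, and hence a pure factor. So does the absolutely continuous part when (\ref{SK}) fails. When (\ref{SK}) holds, the map $F\mapsto hF=\hat y$ reduces that part to the subspace of Step 4, and (\ref{flow}) becomes (\ref{gffflow}). Powers of $\kappa$ do not affect (\ref{SK}), which gives (\ref{gff}).
\end{proof}

For example, the fields with $\rho(dm)=\exp(-m^{-\beta})\,dm$, $\beta>0$, are all gapless and have no massless particles. They are thermal on $V_-$ for $\beta<1$ and pure for $\beta\ge1$. For $A=\phi(f)$ with $\hat f(0)\ne0$, the function $L(\epsilon)$ is comparable to $\epsilon^{-\beta}$, so $-\log G$ is comparable to $\tau^{\beta/(1+\beta)}$. Both sides of the threshold $\sqrt\tau$ in Theorem~\ref{t1} therefore occur among gapless theories.

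\section{FAQ: What the results do and do not say}

\begin{enumerate}
\item \emph{Does an ordinary detector with a fixed gap see a bath?}

No. It responds just as it would in Minkowski space. To isolate one thermal mode, the pulse must be shaped so that $q*g$ approximates $|t|^{-1/2-iE}$ over a long range of $s$. For a pointlike coupling to the massless field in $d=4$, this means a gap $E/|t|$, which is the detector of \cite{OR}.

\item \emph{Does the observer learn about a shell outside her past?}

No. Anyone who stops measuring at $t=0$ obtains the same results. The collapse only makes stopping compulsory.

\item \emph{Has the Planck law been put in by hand, through the kernel $q$?}

No. The kernel is fixed up to sign by the two-point function, and the thermal flow is unique by (F2). In case (ii) no choice of modes can produce such a flow, since $K_A\cap iK_A\neq0$.

\item \emph{Does a thermal detector imply that the entire past is mixed?}

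No. Take $\rho=\sum_{j\ge1}2^{-j}\delta_{2^{-j}}$. Theorem~\ref{t3} says that the past is pure. But for $A=\phi(f)$ with $\hat f(0)\neq0$, $\Lambda(\epsilon)$ is bounded below by a power of $\epsilon$, so the detector is thermal. A pure system can have a thermal subsystem. The converse implication does hold: by Theorem~\ref{t2}(a), a mixed past always contains an observable with a thermal response.

\item \emph{Does the effect exist in other dimensions?}

Yes, and in Einstein gravity. Theorem~\ref{t2}(c) shows that a flat null half-space cannot produce it for $d\ge3$, whatever the theory of gravity. The cone of Section~\ref{shell} does produce it. This confirms an expectation about the observer at $r=0$ that was stated in \cite{LCP} without a derivation.

\item \emph{Which approximations have been made?}

The probabilities (\ref{planck}) are of leading order in the detector coupling, as is usual. They are exact in the self-interactions of the field and at all frequencies. Theorems~\ref{t2} and \ref{t3} involve no perturbation theory. The metric is treated classically throughout.
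\end{enumerate}

\section{Concluding remarks}

The Unruh effect of an accelerated observer holds for every field. Its counterpart for an inertial observer does not, but it is far more general than the free massless examples suggest. It requires only that the effective mass of the observable being measured be square integrable. When it occurs it is exact, its temperature is $1/2\pi|t|$ for every field, and the observer's past contains neither curvature nor flux.

We have settled the question completely for a detector coupled to any one local observable, and for the entire past of a scalar generalized free field in $d\ge3$. For the entire past of an interacting theory, Theorem~\ref{t2} gives a necessary condition and a sufficient one, and they do not coincide. It would be interesting to know whether a further assumption, such as the existence of a stress tensor, closes this gap.

\end{document}
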